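\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert {#1}\rVert}
\newcommand{\abs}[1]{\lvert {#1}\rvert}
\newcommand{\ndim}[1]{\operatorname{dim}_\mathrm{nuc}({#1})}

\title[An elementary bound on nuclear dimension]{An elementary bound on the nuclear dimension of graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using no classification theory, that every graph $C^*$-algebra has nuclear dimension at most $2$. Together with a theorem of Lin on normal elements, the same argument gives the bound $1$ for graphs with Condition~(K).
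\end{abstract}

\maketitle

\section*{Introduction}

Winter and Zacharias's nuclear dimension (\cite{WZ10}) counts the order zero maps, or ``colors'', needed to approximate the identity map of a $C^*$-algebra through finite dimensional algebras. Graph $C^*$-algebras are expected to need only two colors, that is, to have nuclear dimension at most $1$ (see \cite{STW25}). Although these algebras have very concrete presentations, the known general bounds on their nuclear dimension rest on deep classification theorems.

Ruiz, Sims, and Tomforde obtained the bound $2$ for purely infinite graph $C^*$-algebras in \cite{RST15}, and Faurot and Schafhauser extended it to all countable graphs with Condition~(K) in \cite[Theorem~A]{FS24}. The latter proof desingularizes the graph, passes to finite subgraphs which retain Condition~(K), and uses the ideal lattice and Kirchberg's absorption theorem to find an AF ideal with $\cO_\infty$-stable quotient. The approximations of the quotient come from the theorem of Bosa, Gabe, Sims, and White (\cite{BGSW22}), and so from Gabe's extension of the Kirchberg--Phillips theorem. Recently, Evington, Faurot, and Schafhauser (\cite{EFS26}) proved the bound $2$ for all graphs, and the bound $1$ for a class of graphs including those with Condition~(K). They induct through the ideal lattice using Szab\'o's $KK$-uniqueness theorem and the Kirchberg--Phillips theorem. They also report that J.~Wu and V.~Wu have a slightly weaker general bound by other methods.

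The purpose of this paper is to construct the approximations directly. Our first theorem contains \cite[Theorem~A]{FS24}; neither countability nor Condition~(K) plays a role in the argument.

\begin{mainthm}\label{thmA}
For every directed graph $E$, we have $\ndim{C^*(E)}\leq 2$.
\end{mainthm}

The proof uses three standard facts: Arveson's extension theorem, the lifting of order zero maps with finite dimensional domain, and the bound $1$ for matrix algebras over closed subsets of the circle. It requires no uniqueness theorem, no description of the ideals of $C^*(E)$, and nothing about pure infiniteness or $K$-theory.

Under Condition~(K), one step of the construction can be improved using a 1996 theorem of Lin on normal elements (\cite{Lin96}). This gives the next result, which contains \cite[Theorem~B]{FS24}.

\begin{mainthm}\label{thmB}
For every directed graph $E$ with Condition~{\rm (K)}, we have $\ndim{C^*(E)}\leq 1$.
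\end{mainthm}

In this generality both statements are due to \cite{EFS26}, and our contribution is the proofs.

We work with the shift on a space of paths. A function which changes slowly along orbits is almost central, and if every orbit leaves its support, then cutting down by it almost lands in an AF-algebra, at the cost of one color. A short combinatorial argument produces a partition of unity consisting of three such slow functions. Every orbit leaves the support of each of the first two. The third is concentrated near finitely many eventually periodic paths, where the algebra looks like matrices over the circle, so it costs two colors. Since it is orthogonal to the first function, three colors suffice in total.

The ingredients have the following origins. Lemma~\ref{marker} is a form of Krieger's marker lemma (\cite{Kr82}), and placing markers at locally minimal subwords is a familiar device in string algorithms (cf.\ \cite{KK19}). Slowly varying partitions of unity are used to bound nuclear dimension in \cite{WZ10} and by Guentner, Willett, and Yu in \cite{GWY17}. Wei applies clopen markers to aperiodic one-sided systems in \cite[Section~4]{Wei26}, and Hirshberg and Wu treat the short and long orbits of a homeomorphism separately in \cite{HW17}. Lemma~\ref{twocolors} adapts the proof of \cite[Proposition~2.9]{WZ10}. The idea of letting two orthogonal pieces share a color comes from Brake and Winter's work on the Toeplitz algebra (\cite{BW19}), which also exploits the approximation of normal elements.

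Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:reduction} replaces the graph with a shift over a finite alphabet. Theorem~\ref{thmA} is proved in Section~\ref{sec:thmA}, and the additional step for Theorem~\ref{thmB} is given in Section~\ref{sec:thmB}.

\section{Preliminaries}\label{sec:prelim}

We write cpc for completely positive and contractive. Such a map has \emph{order zero} if it sends orthogonal positive elements to orthogonal elements. Throughout, $\omega$ is a free ultrafilter on $\mathbb N$, and $B_\omega\supset B$ is the norm ultrapower of a $C^*$-algebra $B$. We phrase \cite[Definition~2.1]{WZ10} as follows.

\begin{defi}
A map $\theta\colon A\to B$ between $C^*$-algebras is \emph{$k$-colored} if $\theta=\sum_{i=1}^k\phi_i\circ\psi_i$ for some finite dimensional $C^*$-algebras $G_i$, cpc maps $\psi_i\colon A\to G_i$, and cpc order zero maps $\phi_i\colon G_i\to B$. We have $\ndim{A}\leq d$ if $\mathrm{id}_A$ is a point-norm limit of $(d+1)$-colored maps.
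\end{defi}

A $k$-colored map has norm at most $k$. It remains $k$-colored when preceded by a cpc map or followed by a cpc order zero map. The sum of a $k$-colored map and an $l$-colored map is $(k+l)$-colored. If the two are colored as maps into $pBp$ and $qBq$ for orthogonal projections $p$ and $q$, then their sum is $\max(k,l)$-colored, since the order zero maps can be added in pairs.

The following facts are the only outside results needed for Theorem~\ref{thmA}.

\begin{prop}\label{facts}
Let $A$ and $B$ be $C^*$-algebras.
\begin{enumerate}[{\rm (i)}]
\item A cpc map from a $C^*$-subalgebra of $A$ to a finite dimensional $C^*$-algebra has a cpc extension to $A$. Hence a $k$-colored map on a $C^*$-subalgebra has a $k$-colored extension to $A$ with the same codomain.
\item A cpc order zero map from a finite dimensional $C^*$-algebra to a quotient has a cpc order zero lift. Hence a $k$-colored map $A\to B_\omega$ is represented by a sequence of $k$-colored maps $A\to B$.
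\item A finite direct sum of algebras $M_m(C(K))$, with $K\subset\mathbb T$ closed, has nuclear dimension at most $1$.
\end{enumerate}
\end{prop}

Part (i) is Arveson's theorem (\cite[Theorem~1.6.1]{BO08}), part (ii) is \cite[Proposition~1.2.4]{W09}, and part (iii) follows from \cite[Propositions~2.3 and~2.4]{WZ10}.

Our conventions for graphs are those of \cite{R05}. For a directed graph $E=(E^0,E^1,r,s)$, the algebra $C^*(E)$ is universal for mutually orthogonal projections $p_v$, $v\in E^0$, and partial isometries $s_e$, $e\in E^1$, with mutually orthogonal ranges, such that $s_e^*s_e=p_{s(e)}$, $s_es_e^*\leq p_{r(e)}$, and $p_v=\sum_{r(e)=v}s_es_e^*$ whenever $r^{-1}(v)$ is finite and non-empty. A path $\mu=\mu_1\dots\mu_m$ satisfies $s(\mu_i)=r(\mu_{i+1})$. It is a \emph{return path} at $v$ if $r(\mu_1)=s(\mu_m)=v$ and $s(\mu_i)\neq v$ for $i<m$. \emph{Condition}~(K) says that no vertex has exactly one return path.

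\section{A Reduction to Finite Alphabets}\label{sec:reduction}

For a non-empty finite subgraph $F\subset E$, let $A_F\subset C^*(E)$ be the $C^*$-algebra generated by the $p_v$ and $s_e$ with $v\in F^0$ and $e\in F^1$. These algebras form a directed family with dense union. By Proposition~\ref{facts}(i), we will have $\ndim{C^*(E)}\leq d$ once each inclusion $A_F\to C^*(E)$ is a point-norm limit of $(d+1)$-colored maps.

We therefore fix $F$ for the rest of the paper, and we write $A\coloneqq A_F$ and $1\coloneqq\sum_{v\in F^0}p_v$. Regarding vertices as additional letters gives generators of the kind studied by Cuntz and Krieger in \cite{CK80}.

\begin{lem}\label{alphabet}
The algebra $A$ is generated by a finite family of partial isometries $(s_e)_{e\in\Sigma}$ such that, for certain subsets $\Sigma_e\subset\Sigma$,
\begin{equation}\label{eq:CK}
\sum_{e\in\Sigma}s_es_e^*=1\qquad\text{and}\qquad s_e^*s_e=\sum_{e'\in\Sigma_e}s_{e'}s_{e'}^*.
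\end{equation}
\end{lem}

\begin{proof}
Let $\Sigma\coloneqq F^1\sqcup F^0$. For $v\in F^0$, let $s_v$ be the (possibly zero) projection $p_v-\sum_{e\in F^1,\,r(e)=v}s_es_e^*$, and put $\Sigma_v\coloneqq\{v\}$. For $e\in F^1$, put $\Sigma_e\coloneqq\{s(e)\}\cup\{e'\in F^1:r(e')=s(e)\}$. Then \eqref{eq:CK} holds, and each $p_v$ is a sum of range projections of the family.
\end{proof}

For a word $\mu=\mu_1\dots\mu_m$ over $\Sigma$, put $s_\mu\coloneqq s_{\mu_1}\cdots s_{\mu_m}$ and $P_\mu\coloneqq s_\mu s_\mu^*$, with $s_\emptyset=1$. The set
\[
X\coloneqq\{x_0x_1x_2\ldots\in\Sigma^{\mathbb N}: s_{x_0\dots x_n}\neq0\text{ for all }n\}
\]
is compact and is mapped into itself by the shift $\sigma$, which deletes the first letter. The \emph{orbit} of $x$ is the sequence $(\sigma^jx)_{j\geq0}$. Let $Z(\mu)\subset X$ be the clopen set of sequences beginning with $\mu$. We record some standard consequences of \eqref{eq:CK}.

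\begin{lem}\label{diagonal}
The elements $s_\mu s_\nu^*$ span a dense subspace of $A$, and the $P_\mu$ generate a copy of $C(X)$ in which $P_\mu=1_{Z(\mu)}$. For $x\in X$, we have $ex\in X$ if and only if $x_0\in\Sigma_e$. For $f\in C(X)$, we have $s_e^*fs_e\in C(X)$, and
\begin{equation}\label{eq:cov}
s_ef=(f\circ\sigma)s_e,\qquad
(s_e^*fs_e)(x)=\begin{cases}f(ex)&\text{if }ex\in X;\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:CK}, $s_e^*s_{e'}=0$ for $e\neq e'$, and $s_e^*s_es_{e'}$ equals $s_{e'}$ if $e'\in\Sigma_e$ and $0$ otherwise. These rules and \eqref{eq:CK} give the density statement and the criterion for $ex\in X$, and they show that each $s_\mu$ is a partial isometry. As $P_\mu=\sum_eP_{\mu e}$, the projections $P_\mu$ with $\abs\mu=n$ form partitions of $1$ which refine one another as $n$ increases. So they generate a commutative algebra with spectrum $X$. Finally, $s_eP_\mu=P_{e\mu}s_e=(P_\mu\circ\sigma)s_e$ and $s_e^*P_{e'\mu}s_e=\delta_{e,e'}s_e^*s_eP_\mu$, which give \eqref{eq:cov}.
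\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:thmA}

Call $f\colon X\to\mathbb R$ \emph{$\delta$-slow} if it is locally constant and $\norm{f-f\circ\sigma}\leq\delta$. For a clopen set $V\subset X$, let $V_\infty$ be the set of points whose entire orbit lies in $V$. All of the combinatorics in the proof is in the following lemma.

\begin{lem}\label{marker}
For each $\delta>0$, there is a $\delta$-slow function $h\colon X\to[-1,1]$ such that every orbit meets $\{h=1\}$ and the set $\{h>-1\}_\infty$ is finite.
\end{lem}

\begin{proof}
Choose an integer $N\geq1/\delta$ and put $R\coloneqq4N$. Order the words of length $2R$ linearly, let $c(x)$ be the word formed by the first $2R$ letters of $x$, and consider the clopen set
\[
M\coloneqq\{x\in X: c(\sigma^Rx)\leq c(\sigma^jx)\text{ for }0\leq j\leq2R\}.
\]
Every orbit visits $M$ infinitely often. Indeed, take the least word of length $2R$ which occurs infinitely often in $x$. If it occurs at a sufficiently late position $i$, then $\sigma^{i-R}x\in M$.

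Let $\kappa(j)\coloneqq\max(1-\abs{j-2N}/N,\,-1)$, so that $\kappa(2N)=1$, and $\kappa(j)=-1$ unless $0<j<R$. Define
\[
h(x)\coloneqq\max\{\kappa(j): j\geq1,\ \sigma^jx\in M\}.
\]
Then $h$ is locally constant and equals $1$ on $\sigma^{-2N}(M)$, which meets every orbit. Since $\kappa(0)=-1$, the value $h(\sigma x)$ is the same maximum with $\kappa(j-1)$ in place of $\kappa(j)$. Thus $h$ is $\delta$-slow.

Suppose $x\in\{h>-1\}_\infty$, and let $i_1<i_2<\cdots$ be the positive times at which its orbit visits $M$. Then $i_1<R$ and $i_{k+1}-i_k<R$ for all $k$. By the definition of $M$, each of the words $c(\sigma^{i_k+R}x)$ and $c(\sigma^{i_{k+1}+R}x)$ is at most the other. So a single word $w=w_0\dots w_{2R-1}$ occurs in $x$ at all of the positions $i_k+R$. Put $\ell\coloneqq i_2-i_1<R$. The overlap of the first two occurrences gives $w_j=w_{j+\ell}$ for $0\leq j<R$. Any $n\geq2R$ can be written as $i_k+R+j$ with $0\leq j<R$, and then $x_n=w_j=w_{j+\ell}=x_{n+\ell}$. Hence $x$ is determined by $\ell$ and its first $3R$ letters, leaving finitely many possibilities.
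\end{proof}

For a clopen set $V\subset X$, let $B_V\subset 1_VA1_V$ be the $C^*$-algebra generated by $C(V)$ and the elements $t_e\coloneqq1_Vs_e1_V$, $e\in\Sigma$. Write $t_\mu\coloneqq t_{\mu_1}\cdots t_{\mu_m}$, with $t_\emptyset=1_V$. By \eqref{eq:cov},
\begin{equation}\label{eq:t}
t_\mu=\Big(\prod_{j=0}^{\abs\mu}1_V\circ\sigma^j\Big)s_\mu,
\end{equation}
so $t_\mu$ is a partial isometry with range projection in $C(V)$. Cutting down by a slow function supported in $V$ carries $A$ almost into $B_V$.

\begin{lem}\label{cut}
For $a\in A$ and $\epsilon>0$, there is $\delta>0$ with the following property. If $f\colon X\to[0,1]$ is $\delta$-slow and vanishes outside a clopen set $V$, then $f^{1/2}af^{1/2}$ is at distance less than $\epsilon$ both from $fa$ and from $B_V$.
\end{lem}

\begin{proof}
By linearity and density, we may assume $a=s_\mu s_\nu^*$. The function $k\coloneqq f^{1/2}$ is $\delta^{1/2}$-slow, so $\norm{[k,s_e]}\leq\delta^{1/2}$ by \eqref{eq:cov}. If the product in \eqref{eq:t} vanishes at $x$, then $k(\sigma^jx)=0$ for some $j\leq\abs\mu$, and so $k(x)\leq\abs\mu\delta^{1/2}$. Hence $\norm{ks_\mu-kt_\mu}\leq\abs\mu\delta^{1/2}$, and similarly for $\nu$. It follows that $kak$ is within $(\abs\mu+\abs\nu)\delta^{1/2}$ of both $fa$ and $kt_\mu t_\nu^*k\in B_V$.
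\end{proof}

We next describe $B_V$ when $V_\infty$ is empty, and then when it is finite.

\begin{lem}\label{AF}
If $V_\infty=\emptyset$, then $B_V$ is an AF-algebra.
\end{lem}

\begin{proof}
By compactness and \eqref{eq:t}, $t_\mu=0$ for all sufficiently long $\mu$. Let $D_m$ be the algebra of functions on $X$ which vanish outside $V$ and depend only on the first $m$ letters, where $m\geq1$ is large enough that $1_V\in D_m$. Lemma~\ref{diagonal} gives $t_e^*D_mt_e\subset D_m$ and $t_e^*D_mt_{e'}=0$ for $e\neq e'$. Also, $ft_e=t_e(t_e^*ft_e)$ for $f\in D_m$. Therefore the elements $t_\mu ft_\nu^*$ with $f\in D_m$ span a finite dimensional $^*$-algebra. These algebras increase with $m$, and their union is dense in $B_V$.
\end{proof}

Now suppose $V_\infty$ is finite. Define the exit time from $V$ and its truncations by
\[
\tau(x)\coloneqq\inf\{j\geq0:\sigma^jx\notin V\}\in[0,\infty],\qquad g_n\coloneqq\min(\tau/n,\,1).
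\]
Each $g_n$ is locally constant, vanishes outside $V$, and equals $1$ on $V_\infty$. As $\tau=1+\tau\circ\sigma$ on $V$, we have
\begin{equation}\label{eq:g}
\abs{g_n(x)-g_n(\sigma x)}\leq1/n\qquad\text{for }x\in V.
\end{equation}
Thus $\norm{[g_n,t_e]}\leq1/n$, and the element $g\in A_\omega$ represented by $(g_n)$ commutes with $B_V$. So $J\coloneqq\{b\in B_V:gb=0\}$ is an ideal of $B_V$. Let $\pi\colon B_V\to B_V/J$ be the quotient map, and define
\[
\rho\colon B_V/J\to A_\omega,\qquad\rho(\pi(b))\coloneqq gb=g^{1/2}bg^{1/2}.
\]
This map is cpc, and it has order zero because $\rho(c)\rho(c')=g\rho(cc')$.

\begin{lem}\label{quotient}
Suppose $V_\infty$ is finite and $p\in C(V)$ is a projection. Then $\pi(pB_Vp)$ is a finite direct sum of algebras $M_m(C(K))$ with $K\subset\mathbb T$ closed.
\end{lem}

\begin{proof}
The function $\tau$ is bounded on compact sets disjoint from $V_\infty$. So if $f\in C(V)$ vanishes on $V_\infty$, then $\norm{g_nf}\to0$ and $f\in J$. Hence there are orthogonal projections $q_y$, $y\in V_\infty$, with $\pi(f)=\sum_yf(y)q_y$ for all $f\in C(V)$. By \eqref{eq:cov}, $\pi(t_e)q_y$ is a partial isometry from $q_y$ to $q_{ey}$ if $ey\in V_\infty$, and is zero otherwise. Therefore $B_V/J$ is generated by the elements $z_y\coloneqq\pi(t_{y_0})q_{\sigma y}$, $y\in V_\infty$, and these satisfy
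\[
z_y^*z_y=q_{\sigma y},\qquad z_yz_y^*=q_y.
\]

Partition $V_\infty$ into classes according to the periodic orbit which a point eventually enters. The $z_y$ with $y$ in one class $O$ generate a direct summand. Fix a periodic point $\xi\in O$. For $y\in O$, let $k\geq0$ be least with $\sigma^ky=\xi$, and put $r_y\coloneqq z_yz_{\sigma y}\cdots z_{\sigma^{k-1}y}$, with $r_\xi=q_\xi$. Then $r_y$ is a partial isometry from $q_\xi$ to $q_y$, and $u\coloneqq z_\xi r_{\sigma\xi}$ is a unitary in the corner given by $q_\xi$. Since $z_y=r_yr_{\sigma y}^*$ for $y\neq\xi$ and $z_\xi=ur_{\sigma\xi}^*$, the summand is $M_{\abs O}(C^*(u))$, with matrix units $r_yr_{y'}^*$. The result follows, as $\pi(p)$ is a sum of diagonal matrix units.
\end{proof}

Consequently, two colors are enough near $V_\infty$.

\begin{lem}\label{twocolors}
Suppose $V_\infty$ is finite and $p\in C(V)$ is a projection. Let $\cG\subset pB_Vp$ be finite and let $\epsilon>0$. For infinitely many $n$, there is a $2$-colored map $\theta\colon A\to pAp$ with $\norm{\theta(b)-g_nb}<\epsilon$ for all $b\in\cG$.
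\end{lem}

\begin{proof}
By Lemma~\ref{quotient} and Proposition~\ref{facts}(iii), the cpc order zero map $\rho\colon\pi(pB_Vp)\to(pAp)_\omega$ is a point-norm limit of $2$-colored maps. Choose one at distance less than $\epsilon$ from $\rho$ on $\pi(\cG)$, and represent it by $2$-colored maps $\eta_n\colon\pi(pB_Vp)\to pAp$ using Proposition~\ref{facts}(ii). Then $\lim_{n\to\omega}\norm{\eta_n(\pi(b))-g_nb}<\epsilon$ for $b\in\cG$. Extend $\eta_n\circ\pi$ to $A$ by Proposition~\ref{facts}(i).
\end{proof}

It remains to assemble the three pieces.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\cF\subset A$ be finite and let $\epsilon>0$. Choose $\delta\in(0,1]$ as in Lemma~\ref{cut} for all $a\in\cF$, and let $h$ be a $(\delta/3)$-slow function from Lemma~\ref{marker}, with positive and negative parts $h_+$ and $h_-$. Put $V\coloneqq\{h>-1\}$ and $p\coloneqq1_{\{h>0\}}$, and note that $V_\infty$ is finite.

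For $a\in\cF$, Lemma~\ref{cut} gives $b_a\in B_V$ within $\epsilon$ of $h_+^{1/2}ah_+^{1/2}$. After compressing by $p$, we may assume $b_a\in pB_Vp$. The same lemma gives $\norm{b_a-h_+a}<2\epsilon$. By Lemma~\ref{twocolors}, there are $n\geq3/\delta$ and a $2$-colored map $\theta\colon A\to pAp$ with $\norm{\theta(b_a)-g_nb_a}<\epsilon$ for $a\in\cF$. Then $\theta_+(a)\coloneqq\theta(h_+^{1/2}ah_+^{1/2})$ defines a $2$-colored map $A\to pAp$, and since $\norm\theta\leq2$,
\[
\norm{\theta_+(a)-g_nh_+a}<5\epsilon\qquad\text{for }a\in\cF.
\]

Define $f\colon X\to[0,1]$ by
\[
h_-+f+g_nh_+=1.
\]
If $x\notin V$, then $h_+(x)=h_+(\sigma x)=0$. Together with \eqref{eq:g}, this shows that $g_nh_+$ is $(2\delta/3)$-slow. So $h_-$ and $f$ are both $\delta$-slow. Let $U\coloneqq\{h_->0\}$ and $W\coloneqq\{f>0\}$. Every orbit meets $\{h=1\}$, so $U_\infty=\emptyset$. Also $W\subset V$, so along an orbit contained in $W$ we would have $g_n=1$, and hence $f=1-\abs h$. This vanishes where the orbit meets $\{h=1\}$, so $W_\infty=\emptyset$ as well.

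By Lemmas~\ref{cut} and~\ref{AF}, there is a finite dimensional $C^*$-algebra $G\subset B_W$ at distance less than $\epsilon$ from $f^{1/2}af^{1/2}$ for each $a\in\cF$. Extend $\mathrm{id}_G$ to a cpc map $\psi\colon A\to G$, and put $\theta_0(a)\coloneqq\psi(f^{1/2}af^{1/2})$. The same construction for $h_-$ gives $\theta_-\colon A\to B_U\subset(1-p)A(1-p)$. Both maps are $1$-colored, and
\[
\norm{\theta_0(a)-fa}<3\epsilon,\qquad\norm{\theta_-(a)-h_-a}<3\epsilon\qquad\text{for }a\in\cF.
\]

As $\theta_+$ and $\theta_-$ are colored maps into orthogonal corners, their sum is $2$-colored. Thus $\theta_++\theta_-+\theta_0$ is a $3$-colored map which moves each $a\in\cF$ by less than $11\epsilon$. By the reduction in Section~\ref{sec:reduction}, $\ndim{C^*(E)}\leq2$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec:thmB}

The third color was needed only because Lemma~\ref{twocolors} uses two. Under Condition~(K), a second return path allows us to use just one there. We rely on the following result.

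\begin{thm}[Lin, \cite{Lin96}]\label{lin}
Let $b$ be a normal element of a unital, simple, purely infinite $C^*$-algebra. Suppose that for every $\lambda$ outside the spectrum of $b$, the element $\lambda-b$ is connected to $1$ through invertible elements. Then $b$ is a norm limit of normal elements with finite spectrum.
\end{thm}

We apply it to a weighted shift.

\begin{lem}\label{disc}
Let $S$ and $T$ be isometries in a non-zero unital $C^*$-algebra $B$ with $S^*T=0$. Let $\ell_n\to\infty$ be positive integers, and let $d\in B_\omega$ be represented by $d_n\coloneqq\ell_n^{-1}\sum_{k=1}^{\ell_n}S^kS^{*k}$. Then $dS$ is normal, its spectrum is the closed unit disc, and it is a limit of normal contractions in $B_\omega$ with finite spectrum.
\end{lem}

\begin{proof}
The isometries $T^kS$, $k\geq0$, have orthogonal ranges, so they generate a copy of $\cO_\infty$ containing $S$. We may therefore assume $B=\cO_\infty$. This algebra is simple and purely infinite (\cite{C77}), and hence so is $B_\omega$ (\cite[Proposition~6.2.6]{Ro02}).

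Since $\norm{[d_n,S]}\leq1/\ell_n$ and $d_nSS^*=d_n$, the element $dS$ is normal with absolute value $d$. The spectrum of $d_n$ is $\{k/\ell_n:0\leq k\leq\ell_n\}$, so $d$ has spectrum $[0,1]$. The gauge automorphisms of $\cO_\infty$ fix $d_n$ and multiply $S$ by arbitrary scalars in $\mathbb T$. The spectrum of $dS$ is therefore rotation invariant, and so it is the closed unit disc. For $\abs\lambda>1$, the invertible elements $\lambda-t\,dS$, $0\leq t\leq1$, connect $\lambda-dS$ to a non-zero scalar. Thus Theorem~\ref{lin} applies, and the approximants may be rescaled to be contractions.
\end{proof}

This yields the improvement of Lemma~\ref{twocolors}. The second return path need not lie in $F$, so we allow values in $C\coloneqq C^*(E)$.

\begin{lem}\label{onecolor}
If $E$ has Condition~{\rm (K)}, then Lemma~\ref{twocolors} holds with a $1$-colored map $\theta\colon A\to pCp$.
\end{lem}

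\begin{proof}
As in the proof of Lemma~\ref{twocolors}, it suffices to show that $\rho\colon\pi(pB_Vp)\to(pCp)_\omega$ is a point-norm limit of $1$-colored maps. We keep the notation from the proof of Lemma~\ref{quotient}. For a class $O$ with chosen periodic point $\xi$, write each $y\in O$ as $\lambda_y\xi$ with $\lambda_y$ as short as possible, and put $\mu\coloneqq\xi_0\lambda_{\sigma\xi}$, so that $\xi=\mu\mu\mu\dots$. The sets $Z(\lambda_y\mu^m)$ shrink to $\{y\}$ as $m\to\infty$. Fix $m\geq1$ so that, as $y$ ranges over all of $V_\infty$, they are pairwise disjoint subsets of $V$ on each of which $p$ is constant.

Fix a class $O$, and put
\[
P\coloneqq P_{\mu^m},\qquad R_y\coloneqq s_{\lambda_y}P,\qquad S\coloneqq s_\mu P.
\]
Then $R_y$ is a partial isometry from $P$ to $P_{\lambda_y\mu^m}$, and $S$ is an isometry in $PAP$ with $S^kS^{*k}=P_{\mu^{m+k}}$. Every suffix of $\lambda_y$ and every proper suffix of $\mu$ has the form $\lambda_{y'}$ with $y'\in O$. So \eqref{eq:t} and the choice of $m$ give $R_y=t_{\lambda_y}P$ and $S=t_\mu P$. These elements therefore lie in $B_V$, with $\pi(R_y)=r_y$ and $\pi(S)=u$. Since $g$ commutes with $B_V$,
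\[
\rho(r_ycr_{y'}^*)=R_y\rho(c)R_{y'}^*\qquad\text{for }c\in C^*(u)\text{ and }y,y'\in O.
\]
The projections $R_yR_y^*$, $y\in V_\infty$, are orthogonal, and $R_yR_y^*\leq p$ when $p(y)=1$. Thus, on $\pi(pB_Vp)$, the map $\rho$ is a direct sum of matrix amplifications of the restrictions
\[
\rho_O\colon C^*(u)\to(PCP)_\omega,
\]
placed in orthogonal corners of $(pCp)_\omega$. Such sums and amplifications preserve $1$-colored maps, so we need only approximate each $\rho_O$.

If $\mu$ contains a letter $v\in F^0$, then $\mu=v$ because $\Sigma_v=\{v\}$. In this case $S=P$, so $C^*(u)\cong\mathbb C$ and $\rho_O$ is itself $1$-colored.

Otherwise $\mu$ is a closed path in $E$, and so it begins with a return path at $r(\mu_1)$. Condition~(K) provides a different return path $\nu$ at this vertex. Neither of two distinct return paths at a vertex is an initial segment of the other, so $s_\mu^*s_\nu=0$. Hence $T\coloneqq s_\mu^ms_\nu s_\mu^{*m}$ is an isometry in $PCP$ with $S^*T=0$.

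The compact set $Z(\mu^m)\setminus Z(\mu^{m+1})$ is disjoint from $V_\infty$, so $\tau$ is bounded there by some $L$. It follows that
\[
k\abs\mu\leq\tau\leq k\abs\mu+L\qquad\text{on }Z(\mu^{m+k})\setminus Z(\mu^{m+k+1}),\quad k\geq0.
\]
Take $B=PCP$ and $\ell_n=\lceil n/\abs\mu\rceil$ in Lemma~\ref{disc}. The function $d_n$ equals $\min(k/\ell_n,1)$ on the displayed set, and $d_n(\xi)=g_n(\xi)=1$. Therefore $\norm{g_nP-d_n}\to0$, and $\rho_O(u)=gS=dS$.

Identify $C^*(u)$ with $C(K)$, where $K$ is the spectrum of $u$. As $g$ commutes with $B_V$ and annihilates $J$, the formula $f\otimes\pi(b)\mapsto f(g)b$ defines a $^*$-homomorphism $C_0((0,1])\otimes C(K)\to(PCP)_\omega$. It sends the function $(t,z)\mapsto tc(z)$ to $\rho_O(c)$, and in particular sends $(t,z)\mapsto tz$ to $dS$. Since the spectrum of $dS$ is the disc, $K=\mathbb T$. Moreover, $\rho_O(c)=\hat c(dS)$, where $\hat c$ is the continuous function on the disc given by $\hat c(tz)\coloneqq tc(z)$.

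By Lemma~\ref{disc}, $dS$ is a limit of finite sums $\sum_j\alpha_j\zeta_jQ_j$, where $0<\alpha_j\leq1$, $\zeta_j\in\mathbb T$, and the $Q_j\in(PCP)_\omega$ are orthogonal projections. By continuity of the functional calculus, the maps
\[
c\longmapsto\sum_j\alpha_jc(\zeta_j)Q_j
\]
converge to $\rho_O$ in the point-norm topology. Each is evaluation at finitely many points followed by a cpc order zero map, and so is $1$-colored.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Follow the proof of Theorem~\ref{thmA}, using Lemma~\ref{onecolor} in place of Lemma~\ref{twocolors}. Now $\theta_+$ is a $1$-colored map into $pCp$, while $\theta_-$ is still a $1$-colored map into $(1-p)A(1-p)$. Their sum is $1$-colored, so $\theta_++\theta_-+\theta_0\colon A\to C^*(E)$ is $2$-colored and within $11\epsilon$ of the inclusion on $\cF$. By the reduction in Section~\ref{sec:reduction}, $\ndim{C^*(E)}\leq1$.
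\end{proof}

\end{document}
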